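\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Problem}[theorem]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb F}
\newcommand{\AAA}{\mathsf A}

\begin{document}
\title[Almost simple modular group algebras]{Locally finite groups whose modular group algebras are almost simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the locally finite groups whose group algebra over a field of characteristic $p>0$ has no non-zero proper ideal other than the augmentation ideal. This answers a question of Kaplansky for locally finite groups in positive characteristic.
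\end{abstract}
\maketitle

\section{Introduction}
The group algebra $KG$ of a group $G\neq1$ over a field $K$ has at least three two-sided ideals: $0$, the augmentation ideal, and $KG$. It is called \emph{almost simple} if it has no others. A normal subgroup $N$ gives rise to an ideal, the kernel of $KG\to K[G/N]$, so almost simplicity forces $G$ to be simple. The converse fails, for instance for the finitary alternating groups, and this leads to the following problem of Kaplansky \cite{Ka}:

\begin{Problem}\label{prob}
Classify the pairs $(G,K)$ for which $KG$ is almost simple.
\end{Problem}

Infinite examples were found in \cite{BHPS}. Much of the later work concerns locally finite groups, for which Problem \ref{prob} is a question about restricting representations to finite subgroups. In characteristic $0$ this was taken up by Zalesskii \cite{Z} and Hartley--Zalesskii \cite{HZ}, and the solution was completed by Leinen and Puglisi \cite{LP}. In positive characteristic, Baranov, Kleshchev and Zalesskii \cite{BKZ} treated direct limits of finite alternating groups. Their work uses the results of \cite{BaK} on the finitary symmetric group in odd characteristic; see \cite{Co} for the recent analogue of \cite{BaK} in characteristic $2$. As far as we know, the modular problem for general locally finite groups has remained open. We solve it here.

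To state the answer, let $G$ be an infinite simple locally finite group. It is \emph{finitary} if it has a faithful representation over some field in which every $g-1$ has finite rank. By Hall's classification \cite{H}, such a group is a group of Lie type over an infinite locally finite field, a finitary alternating group, or a \emph{finitary classical} (symplectic, special unitary, orthogonal or special transvection) group of infinite dimension over a locally finite field.

A \emph{Kegel pair} $(H,N)$ consists of a finite subgroup $H\le G$ and a normal subgroup $N$ of $H$ such that the \emph{factor} $H/N$ is non-abelian simple. The pair \emph{lies over} a subgroup $F$ if $F\le H$ and $F\cap N=1$. A set of Kegel pairs is a \emph{Kegel cover} if it has a member over each finite subgroup. Kegel covers always exist. A non-finitary group $G$ is of \emph{$1$-type} if every Kegel cover has an alternating factor, of \emph{$r$-type}, for a prime $r$, if every Kegel cover has a factor which is a classical group in characteristic $r$, and of \emph{$\infty$-type} otherwise; see \cite{Me,DM}. We prove:

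\begin{theorem}\label{main}
Let $K$ be a field of characteristic $p>0$ and $G$ an infinite locally finite group. Then $KG$ is almost simple if and only if $G$ is simple and one of the following holds:
\begin{enumerate}
\item[{\rm (i)}] $G$ is a group of Lie type or a finitary classical group, over an infinite field of characteristic different from $p$;
\item[{\rm (ii)}] $G$ is of $r$-type for a prime $r\neq p$;
\item[{\rm (iii)}] $G$ is of $\infty$-type.
\end{enumerate}
\end{theorem}

Among finite groups the only example is $|G|=p=2$, since the sum of the group elements spans an ideal. Theorem \ref{main} shows in particular that the modular group algebras detect the type of a non-finitary group:

\begin{corollary}
Let $G$ be a non-finitary simple locally finite group. The set of primes $p$ for which $\F_pG$ is not almost simple is the set of all primes, $\{r\}$, or empty, according as $G$ is of $1$-type, $r$-type, or $\infty$-type.
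\end{corollary}

The formulation of one step, Lemma \ref{sums}, echoes an idea of Kleshchev, Sin and Tiep \cite{KST}. To study an $\AAA_n$-module $V$ over a subgroup, they map a permutation module into $\End(V)$ by means of sums over small subgroups. This exchanges a question about $V$ for one about orbits, and requires no knowledge of the Brauer character of $V$. Our lemma makes a similar exchange. Our sums are weighted by linear characters, so that they become orthogonal idempotents, a device familiar from the theory of group rings \cite{Pa}. Instead of counting orbits we look for a regular one. The lemma enters our reduction theorem, which is used in both directions. It rules out ideals in cases (ii) and (iii), and it allows us to construct one for every group of $p$-type. The proofs depend on the classification of finite simple groups.

In \S2 we collect facts about Kegel covers. Proposition \ref{fpr} in \S3 bounds fixed point ratios and supplies the regular orbits. These are used in \S4 to prove the reduction result, Theorem \ref{reduction}. In \S5 we construct ideals for groups of $p$-type and of $1$-type. Finitary groups are treated in \S6, which ends with the proof of Theorem \ref{main}.

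\section{Preliminaries}
From now on $K$ is a field of characteristic $p>0$ and $G$ is an infinite simple locally finite group. We write ${}^gh=ghg^{-1}$. By simplicity, every finite subgroup $F$ lies in a finite subgroup $F^*$ such that
\begin{equation}\label{closure}
F\le\langle {}^hg\mid h\in F^*\rangle\qquad\text{for all }1\neq g\in F.
\end{equation}
If a Kegel cover is divided into finitely many parts, then one of the parts is a Kegel cover. The members lying over a given finite subgroup also form a Kegel cover. A \emph{linear cover} is a Kegel cover whose factors have the form $PSL(W)$ with $\dim W\ge5$. Such a factor is neither alternating nor classical in a second characteristic.

Let $H$ be a finite group with a non-abelian simple quotient $H/N$. If two normal subgroups are not contained in $N$, then neither is their commutator. Hence there is a unique smallest normal subgroup of $H$ not contained in $N$, and it is perfect. We denote it by $R(H,N)$. In particular, if an intersection of normal subgroups lies in $N$, then so does one of them.

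Projective representations of finite groups are finite-dimensional, and $\hat g\in GL(V)$ denotes a lift of the action of $g$. The \emph{support} of $g$ is the least rank of $\hat g-\lambda$, where $\lambda$ runs over the algebraic closure of the ground field. A finite group $F$ acting projectively on $V$ is \emph{independent} on $V$ if the operators $\hat g$, $g\in F$, are linearly independent, and \emph{dependent} otherwise. If $F$ is dependent on $V$, then it is dependent on every subquotient and on every tensor factor of $V$.

\begin{lemma}\label{limit}
Let $H\le G$ be finite, $0\neq e\in\F_pH$ and $x\in H$. Suppose that every finite subgroup $L\ge H$ has an $\F_pL$-module which is annihilated by $e$ but not by $x-1$. Then $KG$ is not almost simple.
\end{lemma}
\begin{proof}
Extending scalars, we see that $x-1\notin KLeKL$ for all such $L$. So the non-zero ideal $KGeKG$ does not contain $x-1$.
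\end{proof}

\begin{lemma}\label{vectors}
Let $W$ be a finite-dimensional space over a finite field $k$.
\begin{enumerate}
\item[{\rm (i)}] If $y_1,\dots,y_m\in GL(W)$ have support at least $2m$, then there are $v_1,\dots,v_m\in W$ such that $v_1,y_1v_1,\dots,v_m,y_mv_m$ are linearly independent.
\item[{\rm (ii)}] Let $X$ be a group of isometries of a symplectic, Hermitian or quadratic form on $W$, whose image in $PGL(W)$ has order at most $f$. If $x\in X$ has support at least $2f+2$, then $x$ is non-scalar on some $X$-invariant totally singular subspace.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $Z$ be the span of the $v_j,y_jv_j$ with $j<i$, so that $\dim Z\le2m-2$. We need $v_i\notin Z$, and $(y_i-\lambda)v_i\notin Z$ for all $\lambda\in k$. This excludes $|k|+1$ subspaces of codimension at least $2$, which cannot cover $W$.

(ii) Consider the singular vectors $v$ with $(v,gv)=0$ for all $g\in X$. They are the zeros of at most $f$ quadratic forms over $k$, or, in the Hermitian case, of at most $2f$ quadratic forms over the subfield of index $2$. Warning's second theorem says that a solvable system of equations in $n$ variables over $\F_q$, with degrees summing to $D$, has at least $q^{n-D}$ solutions. So there are at least $|W||k|^{-2f}$ such vectors. The eigenspaces of $x$ contain at most $|W||k|^{-2f-1}$ vectors in all. Hence some solution $v$ lies in no eigenspace of $x$, and we take the span of $Xv$.
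\end{proof}

The next two lemmas are essentially known, see \cite{H,Me,DM}.

\begin{lemma}\label{support}
Let $G$ be non-finitary, $F\le G$ finite, and $s\ge1$. There is a finite subgroup $F^*\ge F$ such that, in any projective representation of $F^*$ over any field, either $F$ acts by scalars or every $1\ne g\in F$ has support at least $s$.
\end{lemma}
\begin{proof}
Otherwise choose a counterexample, over an algebraically closed field, for each finite $H\ge F$. Form their ultraproduct with respect to an ultrafilter containing all the sets $\{H\mid H\ge H_0\}$. This gives a homomorphism $G\to PGL(W)$ which is non-trivial on $F$, hence injective, and some $g\neq1$ has a lift with $\rank(\hat g-1)<s$. If $\dim W<\infty$, then $G$ is linear. Otherwise the finitary linear group of $W$ embeds in $PGL(W)$ as a normal subgroup, which contains $g$ and therefore $G$. In both cases $G$ is finitary.
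\end{proof}

Sporadic and exceptional groups have faithful representations of bounded degree. So every Kegel cover of a non-finitary group contains one whose factors are all alternating or all classical. Moreover, we can make the supports of the non-trivial elements of $F$ on the natural module of a factor as large as we wish.

\begin{lemma}\label{covers}
Let $G$ be non-finitary.
\begin{enumerate}
\item[{\rm (i)}] If $G$ has a Kegel cover with classical factors whose characteristics lie in a set $\Pi$, then it has a linear cover with characteristics in $\Pi$.
\item[{\rm (ii)}] Suppose that for each finite $F\le G$ there are a finite subgroup $H\ge F$ and a finite $H$-set $\Delta$ on which $H$ induces at least $\Alt(\Delta)$ and $F$ has a regular orbit. Then $G$ has a linear cover in characteristic $r$, for every prime $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $F$ be finite and $1\ne x\in F$. Take $F^*$ as in Lemma \ref{support} with $s=5$, and enlarge it so that $F\le[F^*,F^*]$. Choose a member $(H,N)$ over $F^*$ such that $x$ has support at least $2|F^*|+2$ on the natural module. We may assume that $H/N$ is symplectic, unitary or orthogonal. By Lemma \ref{vectors}(ii), $x$ is non-scalar on an $F^*$-invariant totally singular subspace $U$. Then $\dim U\ge5$ and $F$ embeds in $PSL(U)$. The stabilizer of $U$ in $H$ induces at least $PSL(U)$, and the preimage of $PSL(U)$ gives the required pair over $F$.

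(ii) Embed a given finite subgroup $F$ in $L=PSL_n(r)$ with $n\ge5$. Apply the hypothesis to a finite overgroup of $F$ of order at least $|L|$. Then $\Delta$ has an $F$-subset which we can identify with $L$, with $F$ acting by left translation. Let $H_0$ consist of the elements of $H$ which preserve this subset and act on it by a left translation. Translations of the simple group $L$ are even permutations, so $H_0\to L$ is surjective. It is injective on $F$.
\end{proof}

\section{Fixed point ratios and regular orbits}
The results of this section do not involve $K$. Closely related statements appear in \cite{HH,HZ,Me,DM}; we prove the versions that we need. Here $W$ always denotes a finite-dimensional space over a finite field.

\begin{lemma}\label{quotient}
For every $d$ there is $s$ with the following property. Let $Y$ be a finite linear group over any field, $\pi:Y\to PSL(W)$ an epimorphism, and $g\in Y$. If $\pi(g)$ has support at least $s$, then $\rank(g-1)>d$.
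\end{lemma}
\begin{proof}
Suppose that $\rank(g-1)\le d$ and that a lift $y\in SL(W)$ of $\pi(g)$ has support at least $2m$, where $m\ge5$. We bound $m$ in terms of $d$. Choose $v_1,\dots,v_m$ as in Lemma \ref{vectors}(i), with all $y_i=y$. For $\sigma\in\AAA_m$ there is $h\in SL(W)$ which sends each $v_i$ to $v_{\sigma(i)}$ and fixes each $yv_i$. Then $y^{-1}h^{-1}yh$ also sends $v_i$ to $v_{\sigma(i)}$. Since $\AAA_m$ is $2$-generated, it is a quotient of a subgroup $D\le Y$ generated by two commutators of $g$ with elements of $Y$.

If $Y\le GL(E)$, then $\dim[E,D]\le4d$, and the kernel of $D$ on $[E,D]$ is abelian. So $\AAA_m$ is a quotient of a finite linear group of degree at most $4d$. Let $\ell\in\{2,3\}$ differ from the characteristic of $E$. A Sylow $\ell$-subgroup of this linear group is monomial over the algebraic closure, so its elementary abelian sections have order at most $\ell^{4d}(4d)!$. But $\AAA_m$ has an elementary abelian subgroup of order $\ell^{\lfloor m/4\rfloor}$.
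\end{proof}

We will use the bound of Larsen, Shalev and Tiep \cite[Theorem 1.2.1]{LST}: if $g$ has support at least $s$ in a finite quasi-simple classical group over $\F_q$, and $\chi$ is a non-trivial irreducible complex character, then
\begin{equation}\label{lst}
|\chi(g)|/\chi(1)\le q^{-\sqrt s/481}.
\end{equation}

\begin{proposition}\label{fpr}
For every $\varepsilon>0$ there is $s$ with the following property. Let $H$ be a transitive permutation group on a finite set $\Omega$, $\pi:H\to S=PSL(W)$ an epimorphism, and $g\in H$. If $\pi(g)$ has support at least $s$, then $g$ fixes fewer than $\varepsilon|\Omega|$ points.
\end{proposition}
\begin{proof}
We take $s\ge5$, so that $S$ is simple, and put $N=\ker\pi$. First we reduce to primitive groups by induction on $|\Omega|$, without changing $s$. Let $C$ be the kernel of the action on a non-trivial system of blocks. If $C\le N$, apply induction to that action. Otherwise $\pi(C)=S$. Let $D_B$ be the pointwise stabilizer of a block $B$. The groups $D_B\cap C$ are normal in $C$, conjugate in $H$, and have trivial intersection. So one of them, and hence each, lies in $N$. Thus $[D_B,C]\le N$, and $D_B\le N$. Therefore $\pi$ induces an epimorphism onto $S$ from the group induced on $B$ by its stabilizer. Now apply induction to each block stabilized by $g$.

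Let $H$ be primitive. The centralizer of its socle is abelian, so lies in $N$. Hence some minimal normal subgroup $E$ satisfies $C_H(E)\le N$. Note that $E$ is transitive. Fix a large integer $b$, and take $s$ at least as large as Lemma \ref{quotient} requires for $d=b^3$.

\smallskip
{\bf Case 1:} $E$ is abelian. Then $E$ is regular and $g$ fixes at most $|C_E(g)|$ points. Lemma \ref{quotient}, applied to $H/C_H(E)$ acting on $E$, gives $|C_E(g)|<2^{-d}|\Omega|$.

\smallskip
In the other cases $E=T_1\times\dots\times T_t$ with the $T_i$ non-abelian simple. Let $C$ now be the kernel of the action on the set of factors.

{\bf Case 2:} $C\le N$. By Lemma \ref{quotient} for the permutation module of $H/C$, the element $g$ moves more than $b^3$ factors. Form subgroups $E_1,\dots,E_b$ from disjoint sets of $b^2$ moved factors. Each $E_j$ is faithful on each of its orbits, because the kernel is normal in the transitive group $E$. As $2^{b^2}$ divides $|E_j|$, these orbits have length at least $b^2$. So the irreducible $E\langle g\rangle$-constituents of $\mathbb C\Omega$ on which some $E_j$ is trivial have total dimension at most $|\Omega|/b$.

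Let $\chi$ be the character of any other constituent. If $\chi|_E$ is reducible, then $\chi(g)=0$ by Clifford theory. Otherwise $\chi|_E=\theta_1\otimes\dots\otimes\theta_t$. By Schur's lemma, $g$ acts as a tensor product of unitary maps permuting the tensor factors. A cycle of length $l$ through $i$ contributes a factor $\theta_i(1)^l$ to $\chi(1)$, and at most $\theta_i(1)$ to $|\chi(g)|$. At least $b$ moved factors have $\theta_i(1)\ge2$, so $|\chi(g)|\le2^{-b/2}\chi(1)$. The proportion of fixed points is thus at most $1/b+2^{-b/2}$.

\smallskip
{\bf Case 3:} $C\not\le N$. The group $C/EC_H(E)$ is solvable by the Schreier property, so $E\not\le N$. Hence $H=E\times N$ and $E\cong S$. By (\ref{lst}) and the transitivity of $E$, the proportion of fixed points is at most $1/|\Omega|+2^{-\sqrt s/481}$, where $|\Omega|!\ge|S|\ge s$.

\smallskip
All three bounds are less than $\varepsilon$ if first $b$ and then $s$ are large enough.
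\end{proof}

\begin{corollary}\label{regular}
Let $G$ be non-finitary with a linear cover, and let $F\le G$ be finite. There is a finite subgroup $F^*\ge F$ such that, on every $F^*$-set, $F$ either acts trivially or has a regular orbit.
\end{corollary}
\begin{proof}
Choose a member $(H,N)$ over $F$ in which the non-trivial elements of $F$ have supports large enough for Proposition \ref{fpr} with $\varepsilon=1/|F|$. Take for $F^*$ the group $H^*$ given by (\ref{closure}). If $F$ acts non-trivially on an $F^*$-set, then $H$ acts faithfully. So $R(H,N)$ is non-trivial on some $H$-orbit, and the kernel of $H$ on this orbit lies in $N$. By Proposition \ref{fpr}, the fixed points of the non-trivial elements of $F$ do not cover the orbit.
\end{proof}

\section{The reduction theorem}
In this section $G$ is non-finitary and has a linear cover, and $V$ is a finite-dimensional space over an algebraically closed field $\bar K$ of characteristic $p$.

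\begin{lemma}\label{sums}
Let a finite group $F$ act projectively on $V$ and normalize a finite abelian $p'$-subgroup $A\le GL(V)$. Let $\Omega$ be the set of linear characters of $A$ which occur in $V$. If $F$ has a regular orbit on $\Omega$, then $F$ is independent on $V$.
\end{lemma}
\begin{proof}
Let $F$ act on $\End(V)$ by conjugation. The map
$$\phi:\bar K\Omega\to\End(V),\qquad \psi\mapsto\frac1{|A|}\sum_{a\in A}\psi(a)^{-1}a$$
is a homomorphism of $\bar KF$-modules, and the $\phi(\psi)$ are non-zero orthogonal idempotents. If $\psi$ has trivial stabilizer, then
$\phi(\psi)\hat g\phi(\psi)=\phi(\psi)\phi(g\psi)\hat g=0$ for $g\ne1$. So the coefficient of $\hat1$ vanishes in any linear relation among the $\hat g$. Translating the relation, we see that all coefficients vanish.
\end{proof}

For finite subgroups $F\le F^*$ of $G$, write $F\ll F^*$ if (\ref{closure}) holds together with the conclusions of Corollary \ref{regular} and of Lemma \ref{support} for $s=2|F|+2$. These conditions survive enlarging $F^*$, so every $F$ admits such an $F^*$. The set $\Omega$ in Lemma \ref{sums} generates the character group of $A$, and we obtain:

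\begin{corollary}\label{abelian}
Let $F\ll F_1$, and let $F_1$ act projectively on $V$ with $F$ dependent. Then $F$ centralizes every finite abelian $p'$-subgroup of $GL(V)$ normalized by $F_1$.
\end{corollary}

\begin{theorem}\label{reduction}
Let $F\ll F_1\ll F_2\ll F_3$ with $F$ non-abelian, and let $(H,N)$ be a Kegel pair over $F_3$ with factor $S=PSL(W)$. Let $H\to PGL(V)$ be an irreducible projective representation, with kernel contained in $N$, on which $F$ is dependent. Then:
\begin{enumerate}
\item[{\rm (i)}] $V=V_1\otimes V_2$, where $V_1$ is a non-trivial irreducible $SL(W)$-module on which $H$ acts projectively through $S$, and $R(H,N)$ acts on $V_2$ by scalars. In particular, $F$ is dependent on $V_1$.
\item[{\rm (ii)}] $W$ has characteristic $p$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Fix $1\neq x\in[F,F]$. Let $Y\le SL(V)$ be the preimage of the image of $H$. It is finite and irreducible, so $O_p(Y)=1$. Let $M$ be the kernel of $Y\to S$, and $R=R(Y,M)$. Any action of $Y$ in which the scalars act trivially is also an action of $H$. For such an action, $x\notin N$ and (\ref{closure}) show that
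\begin{equation}\label{star}
\text{if $x$ acts trivially, then so do $R$ and $F_2$.}
\end{equation}

Let $E$ be minimal among the normal subgroups of $Y$ not centralized by $R$. Since $R$ is perfect, the three subgroups lemma shows that $R$ does not centralize $[E,R]$. So $E=[E,R]\le R$, and every normal subgroup of $Y$ properly contained in $E$ lies in $Z(E)$. By Corollary \ref{abelian}, $x$ centralizes the $p'$-group $Z(E)$. By (\ref{star}), $F_2$ centralizes $Z(E)$, while $x$ does not centralize $E$. Thus $\bar E=E/Z(E)$ is a chief factor of $Y$.

\smallskip
{\em Step 1: $\bar E$ is not abelian.} Suppose that it is an elementary abelian $r$-group. Then $E$ is nilpotent, hence a $p'$-group. Since $E=[E,R]$, the element $x$ acts non-trivially on $\bar E$ by (\ref{star}). Write $V=\bigoplus V_\lambda$ as the sum of its non-zero weight spaces for $Z(E)$. Each is invariant under $E$ and $F_2$. The rule $(a,b)\mapsto\lambda([a,b])$ defines an $F_2$-invariant alternating form on the $\F_r$-space $\bar E$. Let $\bar E_\lambda$ be the quotient by its radical. The radicals have trivial intersection, so $x$ is non-trivial on some $\bar E_\lambda$.

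As $x\in[F,F]$, the group $F_1$ is not scalar on $\bar E_\lambda$. Since $F_1\ll F_2$, the support of $x$ there is at least $2|F_1|+2$. By Lemma \ref{vectors}(ii), $x$ is non-trivial on an $F_1$-invariant totally isotropic subspace $U\subseteq\bar E_\lambda$. The preimage of $U$ in $E$ induces on $V_\lambda$ an abelian $p'$-group $A$ normalized by $F_1$. An element of $E$ which is trivial on $V_\lambda$ has zero image in $\bar E_\lambda$. So $U$ is a quotient of $A$, and $x$ does not centralize $A$. This contradicts Corollary \ref{abelian} for $V_\lambda$.

\smallskip
It follows that $E=[E,E]$ is a central product of quasi-simple groups $L_1,\dots,L_t$.

{\em Step 2: $x$ normalizes every $L_i$.} Otherwise $F_1$ has a regular orbit on the components, as $F_1\ll F_2$. Say this orbit contains $L_1$, and take a non-central $p'$-element $a\in L_1$. The conjugates ${}^ha$, $h\in F_1$, lie in distinct components, so they generate an abelian $p'$-group. Since ${}^xa\ne a$, this again contradicts Corollary \ref{abelian}.

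\smallskip
By (\ref{star}), $R$ normalizes every $L_i$. Being perfect, it induces inner automorphisms on them, by the Schreier property. Thus $R=EC_R(E)$. The normal subgroup $C_R(E)$ of $Y$ is proper in $R$, so it lies in $M$. Hence $E\not\le M$ and $E=R$. Now $R\cap M\le Z(R)$, so $R$ is a perfect central extension of $S$, and $[R,M]=1$ by the three subgroups lemma. The element $x$ has support at least $2|F_1|+2$ on $W$. In particular $\dim W\ge5$, and $SL(W)$ is the universal cover of $S$. The central product $Y=RM$ gives the decomposition $V=V_1\otimes V_2$. The kernel of $H\to PGL(V_2)$ is not contained in $N$, so it contains $R(H,N)$.

\smallskip
(ii) Let $U\subset W$ be an $F_1$-invariant subspace with $1\le\dim U\le|F_1|$. The elements of $SL(W)$ which are trivial on $U$ and $W/U$ form an abelian group $A\cong\Hom(W/U,U)$. It is normalized by $F_1$ and faithful on $V_1$. Since $x$ is non-scalar on $W/U$, it does not centralize $A$. By Corollary \ref{abelian} for $V_1$, the group $A$ is not a $p'$-group.
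\end{proof}

\begin{corollary}\label{cross}
If $G$ has a linear cover with no factor in characteristic $p$, then $KG$ is almost simple.
\end{corollary}
\begin{proof}
Suppose that a non-zero ideal $I$ does not contain the augmentation ideal. Then $G$ acts faithfully on $KG/I$. Choose a finite non-abelian $F$ with $I\cap KF\ne0$, and then $F_1,F_2,F_3$ and a member $(H,N)$ of the cover as in Theorem \ref{reduction}. The finite-dimensional module $\bar K\otimes_K KH/(I\cap KH)$ is faithful for $H$. So the perfect group $R(H,N)$ is non-scalar on one of its composition factors $V$. The kernel of $H\to PGL(V)$ then lies in $N$, and $F$ is dependent on $V$. This contradicts Theorem \ref{reduction}(ii).
\end{proof}

\section{Groups of $p$-type and of $1$-type}
For a group of $p$-type we first find linear relations on the natural modules of the factors. The rank argument below is a form of Amitsur's lemma on locally linearly dependent operators. For other structural results on these groups, see \cite{Me,De}.

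\begin{lemma}\label{natural}
Let $G$ be of $p$-type. There are a finite subgroup $F$ and a linear cover in characteristic $p$, all of whose members lie over $F$, such that $F$ is dependent on the natural module of every factor.
\end{lemma}
\begin{proof}
In any Kegel cover, the members with classical factors of characteristic $p$ form a Kegel cover, since the other members do not. So $G$ has a linear cover in characteristic $p$ by Lemma \ref{covers}(i). If the lemma is false, every finite subgroup is independent on the natural module of some member lying over it. We will verify the hypothesis of Lemma \ref{covers}(ii), which is a contradiction as $G$ is of $p$-type.

Let $F\le G$ have order $f$. Centralizers of non-trivial elements have infinite index in $G$, and by B.\,H.~Neumann's lemma $G$ is not a finite union of cosets of subgroups of infinite index. Hence $F\cap{}^gF=1$ for infinitely many $g$. Choose such elements $g_1,\dots,g_{f^2}$ in distinct double cosets $Fg_iF$. Let $(H,N)$ be a member over $\langle F,g_1,\dots,g_{f^2}\rangle$, with natural module $W$ over $k$, such that this subgroup is independent on $W$.

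Let $a$ be a non-trivial $k$-linear combination of the $\hat g$, $g\in F$. As $|Fg_iF|=f^2$, the $f^2$ operators $a\hat g_ia$ are linearly independent. They lie in $a\End(W)a$, which has dimension $\rank(a)^2$. So $\rank(a)\ge f$. There are $|k|^f-1$ choices for $a$, and therefore their kernels do not cover $W$. This gives $w\in W$ such that the vectors $\hat gw$, $g\in F$, are linearly independent. Let $\Delta$ be the set of lines they span. Then $F$ is regular on $\Delta$, and the stabilizer of $\Delta$ in $H$ induces at least $\Alt(\Delta)$.
\end{proof}

This does not yet give an ideal: the natural modules are only projective representations, and the relations vary with the factor. The next lemma turns them into a single relation, which is defined over $\F_p$ and behaves well under tensor products. It begins with a standard elimination argument, cf.\ \cite{BHPS,Pa}.

\begin{lemma}\label{loewy}
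Let $W$ be a space over a finite field of characteristic $p$, and let $F\le PSL(W)$ have order $f>1$, with all non-trivial elements of support at least $4f$. Let $U$ be an $F$-invariant subspace with $1\le\dim U\le f$, let $A\le SL(W)$ consist of the elements trivial on $U$ and $W/U$, and let $J$ be the augmentation ideal of $\bar\F_pA$. If $F$ is dependent on an irreducible $\bar\F_pSL(W)$-module $V$, then $J^{f-1}V=0$.
\end{lemma}
\begin{proof}
Put $m=f-1$ and $g_0=1$, and let $g_1,\dots,g_m\in SL(W)$ lift the non-trivial elements of $F$. Suppose that $\rho=\sum_i\beta_ig_i$ annihilates $V$, where $\beta_i\in\bar\F_pA$. For $a\in A$, so does
$$\rho a-({}^{g_j}a)\rho=\sum_i\beta_i({}^{g_i}a-{}^{g_j}a)g_i,$$
in which $g_j$ no longer occurs. By hypothesis we may start with $\beta_0=1$. Eliminating $g_1,\dots,g_m$ in turn, we get
\begin{equation}\label{product}
\prod_{j=1}^m(a_j-{}^{g_j}a_j)\in I\qquad(a_1,\dots,a_m\in A),
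\end{equation}
where $I$ is the annihilator of $V$ in $\bar\F_pA$.

The map
$$\mu:A^m\to(J^m+I)/(J^{m+1}+I),\qquad(b_1,\dots,b_m)\mapsto\prod_j(b_j-1)$$
is a homomorphism in each argument, and its image spans the target. Write $A$ additively as $U\otimes X$, where $X=(W/U)^*$. Fix $u_1,\dots,u_m\in U$ and consider the equation
\begin{equation}\label{mu}
\mu(u_1\otimes\xi_1-g_1u_1\otimes\eta_1,\ \dots,\ u_m\otimes\xi_m-g_mu_m\otimes\eta_m)=0
\end{equation}
for $\xi_j,\eta_j\in X$. By (\ref{product}), it holds if $\eta_j=g_j\xi_j$ for all $j$. Each $g_j$ has support at least $3f$ on $X$, so by Lemma \ref{vectors}(i) it holds for some linearly independent $\xi_1,\eta_1,\dots,\xi_m,\eta_m$. The pointwise stabilizer of $U$ in $SL(W)$ normalizes $A$ and $I$, and induces $SL(X)$ on $X$. Since $\dim X>2m$, equation (\ref{mu}) holds for all linearly independent tuples.

Now let $\xi_1,\dots,\xi_m$ be arbitrary. As $\dim X\ge3m$, there are $2m$ vectors $\xi_j',\eta_j'$ which are linearly independent modulo $\langle\xi_1,\dots,\xi_m\rangle$. The left side of (\ref{mu}) is additive in each pair $(\xi_j,\eta_j)$. Writing
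$$(\xi_j,0)=(\xi_j+\xi_j',\eta_j')-(\xi_j',\eta_j')$$
and expanding, we find that $\mu(u_1\otimes\xi_1,\dots,u_m\otimes\xi_m)=0$. Hence $\mu=0$, that is, $J^m\subseteq J^{m+1}+I$. Since $J$ is nilpotent, $J^m\subseteq I$.
\end{proof}

\begin{theorem}\label{ptype}
If $G$ is of $p$-type, then $KG$ is not almost simple.
\end{theorem}
\begin{proof}
Take $F$ and the cover from Lemma \ref{natural}. Enlarging $F$ and shrinking the cover, we may assume that $F$ is non-abelian. Put $f=|F|$. Choose $F\ll F_1\ll F_2\ll F_3$ and a member $(H,N)$ over $F_3$, with factor $S=PSL(W)$, such that the non-trivial elements of $F$ have support at least $4f$ on $W$. Take $U$ and $A$ as in Lemma \ref{loewy}, and identify $A$ with its image in $S$. Let $P$ be a $p$-subgroup of $R=R(H,N)$ which maps onto $A$, and let $J_P$ be the augmentation ideal of $\F_pP$.

The group $A$ is elementary abelian of rank at least $3f$. The Steinberg module of $S$ is irreducible and free over $A$, so it is not annihilated by $J_P^{2f}$. Therefore the ideal of $\F_pH$ generated by $J_P^{2f}$ is not nilpotent, and it contains an idempotent $e\neq0$.

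Consider any member of the cover which lies over $H$, and let $W'$ be its natural module, with scalars extended to $\bar\F_p$. The projective action of $P$ on $W'$ lifts uniquely to a linear action by unipotent operators. Let $V$ be a composition factor of the projective representation of $H$ on $W'$. We claim that
\begin{equation}\label{short}
J_P^{f-1}V=0.
\end{equation}
If $R$ is scalar on $V$, then $P$ acts trivially. Otherwise Theorem \ref{reduction} applies, since $F$ is dependent on $V$. An element of $P$ with image $a\in A$ acts on $V_1\otimes V_2$ as a unipotent scalar multiple of $a\otimes1$, hence as $a\otimes1$. So (\ref{short}) follows from Lemma \ref{loewy}.

The conjugation action of $H$ on $\End(W')$ is linear. It has a filtration with quotients $V^*\otimes V'$, where $V$ and $V'$ are composition factors of $W'$. By (\ref{short}) and the identity
$$y\otimes y-1\otimes1=(y-1)\otimes y+1\otimes(y-1),$$
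these quotients are annihilated by $J_P^{2f}$, and so by $e$. As $e$ is idempotent, it annihilates $\End(W')$. On the other hand, $H$ is faithful on $\End(W')$. There is a member over every finite subgroup, so Lemma \ref{limit} applies.
\end{proof}

The characteristic $0$ analogue of the next result is due to Leinen and Puglisi \cite{LP}.

\begin{proposition}\label{onetype}
If $G$ is of $1$-type, then $KG$ is not almost simple.
\end{proposition}
\begin{proof}
There is a Kegel cover with alternating factors, and there is no linear cover. By Lemma \ref{covers}(ii), some finite subgroup $F\neq1$ has no regular orbit on the natural set of any member lying over $F$. Fix a prime $\ell>|F|$ and a member $(H,N)$ over $F$, with factor $S=\Alt(\Delta)$. By Lemma \ref{support}, we may assume that the non-trivial elements of $F$ move as many points of $\Delta$ as we need. So for each $1\ne h\in F$ we can choose a set $\Gamma_h$ of $\ell$ points moved by $h$, all with the same stabilizer in $F$, in such a way that the $\ell(|F|-1)$ chosen points lie in distinct $F$-orbits.

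Let $z_h$ be an $\ell$-cycle on $\Gamma_h$, and $z=\prod_hz_h\in S$. For $1\neq g\in F$, the cycle ${}^gz_h$ either equals $z_h$ or is disjoint from $z$, and the latter happens for $h=g$. So ${}^gz$ commutes with $z$, the element $c_g=z\cdot{}^gz^{-1}$ has order $\ell$, and $z^igz^{-i}=c_g^ig$. Each left ideal $\F_pS(c_g-1)$ has codimension $|S|/\ell$, so their intersection contains some $b\neq0$. Lift $b$ to $\tilde b\in\F_pH$, and put $\nu=\sum_{y\in N}y$ and $e=\tilde b\nu\ne0$.

Let $\Delta'$ be the natural set of a member over $H$, let $\delta\in\Delta'$, and let $X$ be the image in $S$ of the stabilizer $H_\delta$. Every $H$-conjugate of $H_\delta$ meets $F$ non-trivially. So for each $i$ modulo $\ell$ there is $1\neq g\in F$ with $c_g^ig\in X$. Some $g$ occurs twice, and then $c_g\in X$. Thus $c_g$ fixes the vector $\nu\delta$ of the $S$-module $\nu\F_p\Delta'$, whence $e\delta=0$. We have shown that $e$ annihilates $\F_p\Delta'$, and Lemma \ref{limit} applies.
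\end{proof}

\section{Finitary groups}
Every finite subset of a finitary classical group over $k$ lies in a \emph{natural subgroup}. This is a group $SL$, $Sp$, $SU$ or $\Omega$ over $k$, acting on a finite-dimensional subspace of the natural module and trivially on a complement. The dimension of the subspace can be taken arbitrarily large. The following observation is well known.

\begin{lemma}\label{fin}
The algebra $KG$ is not almost simple if $G$ is a finitary alternating group, a finitary classical group over a finite field, or a group of Lie type or finitary classical group over an infinite field of characteristic $p$.
\end{lemma}
\begin{proof}
It suffices to find a faithful module for $G$ with non-zero annihilator. In the first two cases, let $W$ be the natural module over the finite field $k$, where for the alternating group we take the permutation module over $\F_2$. Consider the permutation $KG$-module on the set $W$. Let $L$ be a natural subgroup (respectively $\AAA_n$) acting on a subspace $W_0$ of dimension $n$. As an $L$-set, $W$ is a union of copies of $W_0$. So the image of $KL$ has dimension at most $|k|^{2n}$, which is less than $|L|$ for large $n$.

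In the remaining cases take the adjoint or the natural module. For a fixed $n$ and arbitrarily large powers $q$ of $p$, there is a subgroup $L$ of order at least $q$ which acts by $n\times n$ matrices over $\F_q$ on a subspace, and trivially on a complement. The image of $\F_pL$ has dimension at most $n^2\log_pq+1<|L|$ for large $q$. Now extend scalars from $\F_p$ to $K$.
\end{proof}

Let $L$ be a quasi-simple group of Lie type over an infinite locally finite field of characteristic $r\neq p$. It is Zariski dense in a simple algebraic group $\mathbf G$. It is also the union of a chain of finite groups of Lie type $L_i$, whose split $BN$-pairs come from fixed opposite Borel subgroups $\mathbf{TU}$ and $\mathbf{TU}^-$. Writing $T,U,U^-$ for the intersections with $L$, we have $L\cap\mathbf U^-\mathbf{TU}=U^-TU$. We need two facts about root subgroups, see \cite[Chapters 5, 7, 13]{Ca}.
\begin{enumerate}
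\item[(a)] $U$ has a finite $T$-invariant subnormal series in which each factor is the additive group of an infinite locally finite field, and $T$ induces on it at least the multiplications by all non-zero sixth powers. (Filter by root subgroups, and then compute in $SL_2$, $SU_3$, ${}^2B_2$ and ${}^2G_2$.)
\item[(b)] Let $\alpha$ be the highest root of $\mathbf G$. There is a $T$-invariant abelian subgroup $1\neq Z\le U$ on which every $t\in T$ with $\alpha(t)\neq1$ acts fixed-point-freely. (Take the centre of the root subgroup of $L$ corresponding to $\alpha$.)
\end{enumerate}
For a finite $r$-group $P$, put $e_P=|P|^{-1}\sum_{y\in P}y$. Except for Suzuki and Ree groups, the next lemma follows from a theorem of Putman and Snowden \cite{PS}. We borrow their use of the Chevalley--Warning theorem.

\begin{lemma}\label{ps}
A $T$-invariant left ideal $J$ of $KU$ which contains some $e_P$ equals $KU$.
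\end{lemma}
\begin{proof}
First consider the same statement for a factor $X$ of the series in (a). If $J\neq KX$, then $J$ is annihilated by a character $\psi$ of $X$ with values in an extension of $K$. Take a finite subfield containing $P$, of degree greater than $6|P|$ over $\F_r$. For $s$ in this subfield, the conditions $\psi(s^6u)=1$, $u\in P$, are homogeneous equations of degree $6$ over $\F_r$. By Chevalley--Warning they have a solution $s\neq0$. Then $\psi$ takes the value $1$ on $e_{s^6P}\in J$, a contradiction.

The statement passes from $T$-invariant groups $X$ and $Y/X$ to $Y$. Indeed, $J$ maps onto $K[Y/X]$, so $1\in J+\sum_j(x_j-1)KY$ for finitely many $x_j\in X$. If $Q$ is the group they generate, left multiplication by $e_Q$ gives $e_Q\in J\cap KX$. Hence $1\in J$.
\end{proof}

\begin{proposition}\label{lie}
Let $F\le L$ be finite with $F\cap Z(L)=1$. Any ideal $I$ of $KL$ with $I\cap KF\neq0$ contains the augmentation ideal.
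\end{proposition}
\begin{proof}
We may assume that $K$ is algebraically closed. Let $\sum_{g\in F}a_gg\in I$ with $a_1\neq0$. The irreducible $\mathbf G$-module of highest weight $\alpha$ has a matrix coefficient $c$ such that $c(vtu)=\alpha(t)$ for $v\in\mathbf U^-$, $t\in\mathbf T$, $u\in\mathbf U$. Every $1\ne g\in F$ acts non-trivially on this module, so $c(xgy)-c(xy)$ is a non-zero function of $(x,y)\in\mathbf G^2$. The big cell is open and $L$ is dense. Hence there are $x,y\in L$ such that
$$xgy=v_gt_gu_g\in U^-TU\ \text{ for all }g\in F,\qquad \alpha(t_g)\neq\alpha(t_1)\ \text{ for }g\neq1.$$
Choose $L_i$ containing all these elements, and put $e=e_{U\cap L_i}$, $e^-=e_{U^-\cap L_i}$ and $\xi=\sum_ga_gt_g$. Then
$$e^-e\xi=e^-x\Big(\sum_ga_gg\Big)ye\in I.$$
By the theorem of Howlett and Lehrer \cite{HL}, which holds whenever $r$ is invertible in $K$, right multiplication by $e$ is an isomorphism $KL_ie^-\to KL_ie$. So $e\xi\in I$. Applying Lemma \ref{ps} to $\{b\in KU\mid b\xi\in I\}$, we get $\xi\in I$.

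Let $Z_0\neq1$ be a finite subgroup of $Z$ normalized by all $t_g$. By (b), no $t_1^{-1}t_g$ with $g\neq1$ fixes a non-trivial character $\psi$ of $Z_0$. As in Lemma \ref{sums}, the corresponding idempotent $e_\psi\in KZ_0$ satisfies $a_1e_\psi=e_\psi t_1^{-1}\xi e_\psi\in I$. Hence $z-1\in I$ for all $z\in Z_0$. The normal subgroup $\{g\in L\mid g-1\in I\}$ is therefore non-central, and equals $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $G$ is simple. Suppose first that it is finitary. If (i) fails, then $KG$ is not almost simple, by Hall's classification and Lemma \ref{fin}. Assume (i), let $I\neq0$ be an ideal, and choose a finite subgroup $F$ with $I\cap KF\neq0$. If $G$ is of Lie type, apply Proposition \ref{lie} with $L=G$. If $G$ is finitary classical, apply it to the large natural subgroups $L\ge F$ with $F\cap Z(L)=1$, whose union is $G$. In both cases $I$ contains the augmentation ideal.

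Now let $G$ be non-finitary. If neither (ii) nor (iii) holds, then $G$ is of $p$-type or $1$-type, and $KG$ is not almost simple by Theorem \ref{ptype} or Proposition \ref{onetype}. In cases (ii) and (iii) it suffices, by Corollary \ref{cross}, to find a linear cover with no factor in characteristic $p$.

In case (ii), $G$ has a Kegel cover with classical factors of characteristic $r$, and Lemma \ref{covers}(i) applies. In case (iii), $G$ is not of $p$-type, so it has a Kegel cover whose factors are all classical of characteristic different from $p$, or all alternating. For classical factors, Lemma \ref{covers}(i) applies again. Suppose the factors are alternating. Since $G$ is not of $1$-type, it has some linear cover by Lemma \ref{covers}(i). Corollary \ref{regular} then shows that every finite subgroup has a regular orbit on the natural set of one of the alternating factors. We conclude by Lemma \ref{covers}(ii), with any prime $r\neq p$.
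\end{proof}

\end{document}
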